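\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\ev}{ev}

\title[Cartesian closedness for Denjoy--Carleman mappings]
{A Short Proof of Cartesian Closedness for\\ Denjoy--Carleman Differentiable Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kriegl, Michor, and Rainer that the Beurling class $C^{(M)}$
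and the Roumieu class $C^{\{M\}}$ have a convenient setting whenever $M$ is log-convex and of moderate growth:
For either class $\mathcal C$ and convenient vector spaces $E,F,G$, the space $\mathcal C(E,F)$ is convenient,
$\mathcal C$ is stable under composition, and $\mathcal C(E\times F,G)\cong\mathcal C(E,\mathcal C(F,G))$.
All three assertions are derived from one elementary description of the bounded sets, after which the two types
need no separate treatment. Whitney jets and the theory of (LB)-spaces are not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A smooth function belongs to the Denjoy--Carleman class of a positive sequence $M=(M_k)$ if on each compact
set it satisfies estimates
\[
\|f^{(k)}(x)\|\le C\,\rho^k\,k!\,M_k,\qquad k\in\N.
\]
For the Beurling class $C^{(M)}$ every $\rho>0$ must admit such a constant $C$, while for the Roumieu class
$C^{\{M\}}$ one $\rho$ is enough. A convenient setting extends the class to mappings between convenient vector
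spaces in such a way that the spaces of mappings are again convenient, composites stay in the class,
and the \emph{exponential law} holds: a mapping of two variables is the same as a mapping of the first variable
with values in a space of mappings of the second.

For $C^\infty$ this theory goes back to Fr\"olicher and Kriegl, see \cite{FK88} and \cite{KM97}, and for real
analytic mappings to Kriegl and Michor \cite{KM90}. Kriegl, Michor, and Rainer treated non-quasianalytic Roumieu
classes in \cite{KMRc} and certain quasianalytic ones in \cite{KMRq}. In \cite[Theorem 5.2]{KMRu} they settled both
types for all log-convex $M$ of moderate growth.

Their proof starts from Banach spaces of Whitney jets on compact sets, which supply completeness.
The inductive limits of these spaces are shown to be compactly regular by the criterion of Retakh and Neus.
A Baire argument in the dual then turns scalar Roumieu estimates into vector valued ones, and the exponential
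law is proved in four cases, one for each direction and type. For one of these cases \cite[Remarks 5.3]{KMRu} offers
a second route, through a representation of $C^{\{M\}}$ as an intersection of weakly log-convex Beurling classes.
The later extensions to weight matrices \cite{Schindl} and to spaces of test functions \cite{KMRt}
follow the scheme of \cite{KMRu}.

Here we prove the same theorem, for the same spaces and under the same hypotheses, without these tools;
see Proposition \ref{prop:conv} and Theorems \ref{thm:comp} and \ref{thm:exp}. We work with the sets of vectors
\[
\frac{\ep_k^k}{k!\,M_k}\,f^{(k)}(x)(v_1,\dots,v_k),
\]
where $(\ep_k)$ is a \emph{decreasing} sequence, which in the Roumieu case tends to $0$.
Boundedness of these sets characterizes both the mappings of the class and the bounded sets of such mappings, for
every convenient target. The criterion can therefore be applied twice in succession to a mapping into a function
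space. Each direction of the exponential law then comes down to one inequality for decreasing sequences, and so does
stability under composition. The criterion is also preserved by taking closed absolutely convex hulls in $C^\infty$,
so that completeness and smoothness are inherited from there.

Several ingredients are known. Replacing the existential Roumieu quantifier by a universal one over sequences is a
device of Komatsu \cite[Lemma 3.4]{Komatsu}, who applied it to kernel theorems in finite dimensions; see also
\cite[9.2]{KM97}, \cite[Lemma 1]{DPV}, and, for the splitting of such weights, \cite{Prangoski}.
In \cite{KMRu} the device serves for composition and for testing with linear functionals, and Section 8 of that paper
describes by it the bounded sets of mappings between Banach spaces. Proposition \ref{prop:bdd} is a form of this
description, in a set valued notation close to that of \cite{KMRt}. From \cite{KMRu} we also take the idea of
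collecting the weighted derivatives of the inner mapping of a composite in one bounded set.
Proposition \ref{prop:conv}(3) is a variant of \cite[4.1.19]{FK88}.
Our contribution is the observation that, with the weights $\ep_k^k$, this description carries the whole proof.

Section \ref{sec:prel} lists what we use about weight sequences and smooth mappings; no result on
Denjoy--Carleman classes is assumed. Section \ref{sec:cat} contains the criterion, completeness, and composition, and
Section \ref{sec:exp} the exponential law. In Section \ref{sec:ubp}, which is not needed for the main theorem, we
recover the uniform boundedness principle. We do not repeat the applications to manifolds of mappings in
\cite[Section 9]{KMRu}.

\subsection*{Notation}
Vector spaces are real, $0\in\N$, and monotonicity is meant in the weak sense.
The symbol $C^{[M]}$ denotes one of $C^{(M)}$ and $C^{\{M\}}$, the same one throughout.
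We write $E^*$ for the continuous dual of a locally convex space $E$ and $\aco$ for the absolutely convex hull.
A \emph{disk} is a closed, bounded, absolutely convex set. For bounded absolutely convex $B\subseteq E$, the span of
$B$, normed by the Minkowski functional $\|\cdot\|_B$, is called $E_B$. Its inclusion in $E$ is $i_B$, and
$U_B:=U\cap E_B$ for $U\subseteq E$. Finally, $f^\vee(x)(y):=f(x,y)$.

\section{Weight sequences and smooth mappings}\label{sec:prel}

\subsection{Weight sequences}
As in \cite{KMRu}, $M=(M_k)$ is always a positive sequence with $M_0=1\le M_1$. We put
\[
m_k:=k!\,M_k.
\]
One calls $M$ \emph{log-convex} if the quotients $\mu_k:=M_k/M_{k-1}$ increase, and \emph{weakly log-convex} if the
quotients $m_k/m_{k-1}=k\mu_k$ do. It is of \emph{moderate growth} if $M_{j+k}\le C^{j+k}M_jM_k$ for some $C$ and all
$j,k$. Each condition enters through one standard inequality:
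\begin{align}
&\text{moderate growth:} && m_{j+k}\le\sigma^{j+k}\,m_j\,m_k\quad\text{for some }\sigma>0,\label{eq:mg}\\
&\text{weak log-convexity:} && m_j\,m_k\le m_{j+k},\label{eq:wlc}\\
&\text{log-convexity:} && M_j\,M_{k_1}\cdots M_{k_j}\le M_1^j\,M_{k_1+\dots+k_j}\quad\text{for }j,k_i\ge1.\label{eq:lc}
\end{align}
In \eqref{eq:mg} take $\sigma=2C$. For \eqref{eq:wlc} write $m_k/m_0$ and $m_{j+k}/m_j$ as products of $k$ consecutive
quotients. For \eqref{eq:lc} let $k=\sum k_i$. The product $\prod_i(M_{k_i}/M_1)=\prod_i\mu_2\cdots\mu_{k_i}$ has $k-j$
factors, and the $n$-th one is at most $\mu_{n+1}\le\mu_{n+j}$. So the product is at most $M_k/M_j$.

\subsection{Smooth mappings}
A Hausdorff locally convex space $E$ is \emph{convenient} if $E_B$ is complete for every disk $B$.
A set $U\subseteq E$ is \emph{$c^\infty$-open} if its preimage under every smooth curve is open; then each $U_B$ is open in
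$E_B$. A mapping on $U$ is \emph{smooth} if it takes smooth curves to smooth curves.
From now on $E,E_i,F,G$ are convenient, and $U\subseteq E$, $U_i\subseteq E_i$ are $c^\infty$-open.
We use Mackey's theorem, that weakly bounded sets are bounded, and the following basic facts of $C^\infty$ calculus.
\begin{enumerate}
\item[(S1)] A Hausdorff locally convex space $X$ is convenient if each bounded set lies in a bounded absolutely convex set
$D$ with $X_D$ complete \cite[2.2, 2.14]{KM97}.
\item[(S2)] The space $C^\infty(U,F)$ is convenient. Its topology is that of uniform convergence of $(f\circ c)^{(k)}$ on
compact intervals, for each $k$ and each smooth curve $c:\R\to U$ \cite[2.15, 3.7, 3.11]{KM97}.
\item[(S3)] A mapping $f:U_1\times U_2\to F$ is smooth if and only if $f^\vee$ is a smooth mapping
$U_1\to C^\infty(U_2,F)$ \cite[3.12]{KM97}.
\item[(S4)] Bounded linear mappings are smooth. A smooth mapping has bounded symmetric $k$-linear derivatives $f^{(k)}(x)$,
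depending smoothly on $x$, and the chain rule is valid \cite[2.11, 3.18, 5.11]{KM97}. Between Banach spaces,
smoothness agrees with Fr\'echet smoothness.
\end{enumerate}
Iterating the chain rule gives Fa\`a di Bruno's formula: for $k\ge1$,
\begin{equation}\label{eq:fdb}
(g\circ f)^{(k)}(x)(v_1,\dots,v_k)
=\sum_{\pi}g^{(j)}(f(x))\bigl(f^{(k_1)}(x)(v_{P_1}),\dots,f^{(k_j)}(x)(v_{P_j})\bigr).
\end{equation}
Here $\pi=\{P_1,\dots,P_j\}$ runs through the partitions of $\{1,\dots,k\}$, $k_i=|P_i|$, and $v_P=(v_p)_{p\in P}$.
In the same notation
\begin{equation}\label{eq:count}
\sum_\pi j!\,k_1!\cdots k_j!=2^{k-1}\,k!,
\end{equation}
since both sides count the ways to arrange $1,\dots,k$ in a row and to cut the row into nonempty pieces.

We call $K\subseteq U$ \emph{b-compact} (bornologically compact) if it is a compact subset of $U_B$ for some disk $B$,
and hence for every larger disk. Finite unions and finite products of b-compact sets are b-compact.

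\begin{lemma}\label{lem:cpt}
\emph{(1)} A compact subset $K$ of an open set $U$ in a Banach space is covered by finitely many compact convex subsets of $U$.

\emph{(2)} Smooth mappings take b-compact sets to b-compact sets.
\end{lemma}

\begin{demo}{Proof}
(1) Cover $K$ by finitely many closed balls $A\subseteq U$ and take the closed convex hulls of the sets $K\cap A$.

(2) Let $f:U\to F$ be smooth and $K\subseteq U_B$ compact. By (1) we may suppose that $K$ lies in a compact convex set
$L\subseteq U_B$. The set $f(L)\cup f'(L)(B)$ is weakly bounded, so it lies in a disk $D$. By the mean value theorem,
$f(x)-f(y)\in\|x-y\|_B\,D$ for $x,y\in L$. Thus $f:L\to F_D$ is continuous.
\qed\end{demo}

\section{The category of \texorpdfstring{$C^{[M]}$}{C[M]}-mappings}\label{sec:cat}

\subsection{Spaces of Denjoy--Carleman mappings}
We recall the spaces of \cite[Section 4]{KMRu}. Suppose first that $E$ is a Banach space.
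For compact convex $K\subseteq U$ and $\rho>0$, let $C^M_{K,\rho}(U)$ be the seminormed space of all
$f\in C^\infty(U,\R)$ with
\[
\|f\|_{K,\rho}:=\sup_{k\in\N,\;x\in K}\frac{\|f^{(k)}(x)\|}{\rho^k\,m_k}<\infty,
\]
where $\|f^{(k)}(x)\|$ is the norm as a $k$-linear form. Put
\begin{gather*}
C^{(M)}_K(U):=\varprojlim_{\rho}C^M_{K,\rho}(U),\qquad
C^{\{M\}}_K(U):=\varinjlim_{\rho}C^M_{K,\rho}(U),\\
C^{[M]}(U):=\varprojlim_K C^{[M]}_K(U).
\end{gather*}
The projective limits are intersections with the initial topology, and the inductive limit is a union with the final
locally convex topology. For arbitrary convenient $E$ and $F$ put
\[
C^{[M]}(U,F):=\bigl\{f\in C^\infty(U,F):\ell\circ f\circ i_B\in C^{[M]}(U_B)
\text{ for all }\ell\in F^*\text{ and disks }B\bigr\},
\]
with the initial topology for the mappings $f\mapsto\ell\circ f\circ i_B$. This space is Hausdorff, because the functionals
$f\mapsto\ell(f(x))$ are continuous. The topology is also presented in \cite{KMRu} by means of jets;
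Remark \ref{rem:jets} shows that the choice makes no difference here.

\begin{definition}[Tests]
A \emph{scale} is a decreasing sequence $\ep=(\ep_k)_{k\in\N}$ of positive numbers; in the Roumieu case we also
require $\ep_k\to0$. A \emph{test} on $U$ is a triple $\tau=(K,B,\ep)$, where $K\subseteq U$ is b-compact,
$B\subseteq E$ is bounded, and $\ep$ is a scale. For smooth $f:U\to F$ we set
\[
\boxed{\;\tau(f):=\Bigl\{\frac{\ep_k^k}{m_k}\,f^{(k)}(x)(v_1,\dots,v_k):k\in\N,\ x\in K,\ v_i\in B\Bigr\}\subseteq F,\;}
\]
and for a set $\cS$ of such mappings, $\tau(\cS):=\bigcup_{f\in\cS}\tau(f)$.
\end{definition}

\begin{proposition}[Bounded sets]\label{prop:bdd}
A set $\cS\subseteq C^\infty(U,F)$ is a bounded subset of $C^{[M]}(U,F)$ if and only if $\tau(\cS)$ is bounded in $F$ for
every test $\tau$ on $U$. In particular, a smooth mapping $f$ is $C^{[M]}$ if and only if all $\tau(f)$ are bounded.
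\end{proposition}

\begin{demo}{Proof}
By enlarging $B$ and by Lemma \ref{lem:cpt}(1), we need only consider tests in which $B$ is a disk and $K$ is compact and convex in
$U_B$. The set $\tau(\cS)$ is bounded if and only if $\ell(\tau(\cS))=\tau(\ell\circ\cS\circ i_B)$ is bounded for every
$\ell\in F^*$. So let $E$ be a Banach space, $F=\R$, and $K\subseteq U$ compact and convex. We must show that $\cS$ is a bounded
subset of $C^{[M]}_K(U)$ if and only if
\[
p_\ep(f):=\sup_{k\in\N,\;x\in K}\frac{\ep_k^k}{m_k}\,\|f^{(k)}(x)\|
\]
is bounded on $\cS$ for every scale $\ep$.

In the Beurling case this holds because $p_\ep\le\|\cdot\|_{K,1/\ep_0}$, with equality for constant $\ep$.

In the Roumieu case $p_\ep\le\sup_k(\rho\ep_k)^k\,\|\cdot\|_{K,\rho}$, and the supremum is finite for every $\rho$.
So $p_\ep$ is a continuous seminorm on the inductive limit, and it is bounded on bounded sets.
Conversely, let all $p_\ep$ be bounded on $\cS$. Then the numbers
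$a_k:=\sup\{\|f^{(k)}(x)\|/m_k:x\in K,\ f\in\cS\}$ are finite. Suppose that $\sup_k a_k/n^k=\infty$ for every integer $n\ge1$.
Choose $k_1<k_2<\cdots$ with $a_{k_n}\ge n^{k_n+1}$, and put $\ep_k:=1/n$ for the least $n$ with $k\le k_n$.
This is a scale with $\ep_{k_n}^{k_n}a_{k_n}\ge n$, a contradiction. Hence $\cS$ is a bounded subset of some
$C^M_{K,n}(U)$, and so of the inductive limit.
\qed\end{demo}

\begin{remark}\label{rem:jets}
In the presentation by jets, $C^M_{K,\rho}(U)$ is replaced by a normed space of sequences $\phi=(\phi^k)$ of continuous
mappings from $K$ to the symmetric $k$-linear forms, and the limit topologies are pulled back along $f\mapsto(f^{(k)}|_K)_k$.
The norm of $\phi$ is the least $C$ such that
\[
\Bigl\|\phi^k(x)-\sum_{i<n}\frac{\phi^{k+i}(y)(x-y)^i}{i!}\Bigr\|\le C\,\rho^{k+n}\,m_{k+n}\,\frac{\|x-y\|^n}{n!}
\]
for all $k,n\in\N$ and $x,y\in K$. The case $n=0$ shows that $p_\ep$, defined on jets by the same formula, obeys the upper
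bounds used above. By Taylor's formula on the convex set $K$, the jet of a smooth function $f$ has norm $\|f\|_{K,\rho}$.
So the proof of Proposition \ref{prop:bdd} applies unchanged. The topology of $C^{[M]}(U,F)$ enters below only through that
proposition, and therefore all results hold for either presentation.
\end{remark}

\subsection{Completeness and smoothness}
Let $c:\R\to U$ be a smooth curve, $I$ a compact interval, and $k\in\N$. By Lemma \ref{lem:cpt}(2),
$\tau:=(c(I),\bigcup_{i\le k}c^{(i)}(I),\ep)$ is a test for any scale $\ep$. By \eqref{eq:fdb} there is a constant $C$
such that
\begin{equation}\label{eq:curve}
(f\circ c)^{(k)}(I)\subseteq C\aco\tau(f)\qquad\text{for all smooth mappings $f$ on $U$.}
\end{equation}

\begin{proposition}[$C^{[M]}(U,F)$ is convenient]\label{prop:conv}
Put $X:=C^{[M]}(U,F)$ and $Y:=C^\infty(U,F)$.
\begin{enumerate}
\item[(1)] Every bounded subset of $X$ lies in a disk $D$ of $Y$ which is itself a bounded subset of $X$.
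In particular, the inclusion $X\to Y$ is bounded.
\item[(2)] The space $X$ is convenient.
\item[(3)] Let $g:U_1\to Y$ be smooth, and let $\tau_1(g)$ be a bounded subset of $X$ for every test $\tau_1$ on $U_1$.
Then $g$ is smooth as a mapping into $X$.
\end{enumerate}
\end{proposition}

\begin{demo}{Proof}
(1) A bounded set $\cS\subseteq X$ is bounded in $Y$, by Proposition \ref{prop:bdd} and \eqref{eq:curve}. Let $D$ be its closed
absolutely convex hull in $Y$. Each linear mapping $Y\to F$, $f\mapsto f^{(k)}(x)(v_1,\dots,v_k)$, is continuous: by
polarization it is a linear combination of mappings $f\mapsto(f\circ c)^{(k)}(0)$, with curves $c$ that are affine near $0$.
Hence $\tau(D)$ lies in the closure of $\aco\tau(\cS)$ for every test $\tau$. By Proposition \ref{prop:bdd}, $D$ is a bounded
subset of $X$.

(2) For $D$ as in (1), the space $X_D=Y_D$ is complete by (S2). Now use (S1).

(3) Let $c$ be a smooth curve in $U_1$. Then $\gamma:=g\circ c$ is a smooth curve in $Y$, and by \eqref{eq:curve} each of its
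derivatives takes compact intervals to bounded subsets of $X$. Given $k$ and $t$, choose
$D\supseteq\gamma^{(k+2)}([t-1,t+1])$ as in (1). For $0<|s|\le1$, Taylor's formula in $Y$ gives
\[
\frac{\gamma^{(k)}(t+s)-\gamma^{(k)}(t)}{s}-\gamma^{(k+1)}(t)=s\int_0^1(1-u)\,\gamma^{(k+2)}(t+us)\,du\in sD.
\]
As $D$ is bounded in $X$, this tends to $0$ in $X$ for $s\to0$. So $\gamma$ is a smooth curve in $X$.
\qed\end{demo}

\subsection{Composition}
By Proposition \ref{prop:bdd}, bounded linear mappings are $C^{[M]}$; this includes identities and projections. For the same reason, a
mapping into $F\times G$ is $C^{[M]}$ if and only if its two components are.

\begin{theorem}[Stability under composition]\label{thm:comp}
Suppose that $M$ is log-convex and that $V\subseteq F$ is $c^\infty$-open. If $f\in C^{[M]}(U,F)$, $f(U)\subseteq V$, and
$g\in C^{[M]}(V,G)$, then $g\circ f\in C^{[M]}(U,G)$.
\end{theorem}

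\begin{demo}{Proof}
Let $\tau=(K,B,\ep)$ be a test on $U$. Then $\delta_k:=2M_1(\ep_k+\sqrt{\ep_k})$ defines a scale. Put
\[
\tau':=(K,B,\delta),\qquad\tau'':=\bigl(f(K),\,\tau'(f),\,\delta\bigr).
\]
By Lemma \ref{lem:cpt}(2) and Proposition \ref{prop:bdd}, $\tau''$ is a test on $V$. So it is enough to prove
\[
\tau(g\circ f)\subseteq\aco\tau''(g).
\]
The elements with $k=0$ lie in $\tau''(g)$. For $k\ge1$, $x\in K$, and $v_i\in B$, multiply \eqref{eq:fdb} by $\ep_k^k/m_k$.
The summand belonging to $\pi$ becomes $\lambda_\pi$ times the vector
\[
\frac{\delta_j^j}{m_j}\,g^{(j)}(f(x))\Bigl(\frac{\delta_{k_1}^{k_1}}{m_{k_1}}f^{(k_1)}(x)(v_{P_1}),\dots,
\frac{\delta_{k_j}^{k_j}}{m_{k_j}}f^{(k_j)}(x)(v_{P_j})\Bigr)\in\tau''(g),
\]
where
\[
\lambda_\pi=\frac{j!\,k_1!\cdots k_j!}{k!}\cdot\frac{M_jM_{k_1}\cdots M_{k_j}}{M_k}\cdot
\frac{\ep_k^k}{\delta_j^j\,\delta_{k_1}^{k_1}\cdots\delta_{k_j}^{k_j}}.
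\]
The second factor is at most $M_1^k$, by \eqref{eq:lc}. The third is at most $(2M_1)^{-k}$, since $\delta$ decreases and hence
\[
\delta_j^j\,\delta_{k_1}^{k_1}\cdots\delta_{k_j}^{k_j}\ge\delta_k^{j+k}\ge\min\{\delta_k,\delta_k^2\}^k\ge(2M_1\ep_k)^k.
\]
Now \eqref{eq:count} yields $\sum_\pi\lambda_\pi\le\frac12$.
\qed\end{demo}

\section{The exponential law}\label{sec:exp}

\begin{theorem}[Cartesian closedness]\label{thm:exp}
Let $E_1,E_2,F$ be convenient and $U_i\subseteq E_i$ $c^\infty$-open.
\begin{enumerate}
\item[(1)] If $M$ is weakly log-convex and of moderate growth, then
\[
f\in C^{[M]}(U_1\times U_2,F)\iff f^\vee\in C^{[M]}\bigl(U_1,C^{[M]}(U_2,F)\bigr),
\]
and $f\mapsto f^\vee$ is a bornological isomorphism, hence a linear $C^{[M]}$-diffeomorphism.
Moderate growth alone suffices for $(\Rightarrow)$, and weak log-convexity alone for $(\Leftarrow)$.
\item[(2)] If $M$ is log-convex and of moderate growth, then the convenient vector spaces and the $C^{[M]}$-mappings form a
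cartesian closed category.
\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
(1) Put $X:=C^{[M]}(U_2,F)$ and $Y:=C^\infty(U_2,F)$. Since the inclusion $X\to Y$ is bounded, a smooth mapping into $X$ is
smooth into $Y$, with the same derivatives. By (S3), either side of the equivalence therefore implies that $f$ and
$f^\vee:U_1\to Y$ are smooth.

So let $\cS\subseteq C^\infty(U_1\times U_2,F)$, and regard $\cS^\vee:=\{f^\vee:f\in\cS\}$ as a set of smooth mappings into $Y$.
Let $\tau$, $\tau_1$, $\tau_2$ denote tests on $U_1\times U_2$, $U_1$, $U_2$, respectively. We apply Proposition \ref{prop:bdd} twice,
the first time together with Proposition \ref{prop:conv}(2) and (3):
\begin{align*}
&\cS^\vee\text{ is a bounded subset of }C^{[M]}(U_1,X)\\
&\qquad\iff\text{every }\tau_1(\cS^\vee)\text{ is a bounded subset of }X\\
&\qquad\iff\text{every }\tau_2(\tau_1(\cS^\vee))\text{ is bounded in }F.
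\end{align*}
Likewise, $\cS$ is a bounded subset of $C^{[M]}(U_1\times U_2,F)$ if and only if every $\tau(\cS)$ is bounded in $F$.
It remains to compare these two families of subsets of $F$. Singletons $\cS$ will then give the equivalence, and general
$\cS$ the bornological isomorphism.

It is enough to consider tests $\tau_i=(K_i,B_i,\ep)$ with a common scale, since the sum of two scales is a scale that
dominates both. Evaluation at the points of $U_2$ shows that the derivatives of $f^\vee$ are the partial derivatives of $f$ in
the first variable. Thus $\tau_2(\tau_1(f^\vee))$ consists of the vectors
\begin{equation}\label{eq:mixed}
\frac{\ep_j^j\,\ep_k^k}{m_j\,m_k}\,f^{(j+k)}(x,y)\bigl((v_1,0),\dots,(v_j,0),(0,w_1),\dots,(0,w_k)\bigr)
\end{equation}
with $j,k\in\N$, $(x,y)\in K_1\times K_2$, $v_i\in B_1$, and $w_i\in B_2$. We write $n=j+k$.

\medskip
({\bf Direction} $\Rightarrow$) Suppose that $M$ is of moderate growth, and let $\tau_1,\tau_2$ be given.
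Define a scale by $\delta_n:=\sigma\,(\ep_0\,\ep_{\lceil n/2\rceil})^{1/2}$.
All $n$ factors of $\ep_j^j\ep_k^k$ are at most $\ep_0$, and at least half of them are at most $\ep_{\lceil n/2\rceil}$.
With \eqref{eq:mg} we get
\[
\frac{\ep_j^j\,\ep_k^k}{m_j\,m_k}\le\frac{\delta_n^n}{m_n}.
\]
Hence $\tau_2(\tau_1(\cS^\vee))\subseteq\aco\tau(\cS)$ for the test
\[
\tau:=\bigl(K_1\times K_2,\ (B_1\times\{0\})\cup(\{0\}\times B_2),\ \delta\bigr).
\]

\medskip
({\bf Direction} $\Leftarrow$) Suppose that $M$ is weakly log-convex, and let $\tau=(K,B,\delta)$ be given.
Let $K_i$ and $B_i$ be the projections of $K$ and $B$ to $E_i$, and put $\ep:=2\delta$ and $\tau_i:=(K_i,B_i,\ep)$.
Since $\delta$ decreases, \eqref{eq:wlc} gives
\[
\frac{\delta_n^n}{m_n}\le2^{-n}\,\frac{\ep_j^j\,\ep_k^k}{m_j\,m_k}.
\]
In an element $\frac{\delta_n^n}{m_n}f^{(n)}(x,y)((v_1,w_1),\dots,(v_n,w_n))$ of $\tau(f)$, split each argument as
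$(v_i,0)+(0,w_i)$ and expand. By the symmetry of $f^{(n)}(x,y)$, each of the $2^n$ terms is a vector \eqref{eq:mixed}
multiplied by a number in $[0,2^{-n}]$. Hence $\tau(\cS)\subseteq\aco\tau_2(\tau_1(\cS^\vee))$.

\medskip
(2) By Theorem \ref{thm:comp} and the remarks preceding it we have a category with finite products.
By Proposition \ref{prop:conv}(2), $C^{[M]}(E_2,F)$ is one of its objects. A log-convex sequence is weakly log-convex, so (1)
provides a bijection $C^{[M]}(E_1\times E_2,F)\to C^{[M]}(E_1,C^{[M]}(E_2,F))$. It is natural in $E_1$, because
$(f\circ(h\times\operatorname{id}))^\vee=f^\vee\circ h$.
\qed\end{demo}

\section{The uniform boundedness principle}\label{sec:ubp}

The following result is \cite[Theorem 6.1]{KMRu}, where it is derived from the closed graph theorem for webbed spaces.
With Proposition \ref{prop:bdd} it reduces to the same statement for $C^\infty(U,F)$, which is \cite[5.26]{KM97}.

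\begin{theorem}[Uniform boundedness]
Let $T:G\to C^{[M]}(U,F)$ be linear. Then $T$ is bounded if and only if all its composites $\ev_x\circ T:G\to F$ with point
evaluations are bounded.
\end{theorem}

\begin{demo}{Proof}
$(\Rightarrow)$ Point evaluations are bounded, by Proposition \ref{prop:bdd}.

$(\Leftarrow)$ Restricting $T$ to the spaces $G_D$, for disks $D$, we may take $G$ to be a Banach space. By the $C^\infty$ case,
$T$ is bounded into $C^\infty(U,F)$. Fix a test $(K,B,\ep)$ and $\ell\in F^*$. The functionals
\[
z\mapsto\frac{\ep_k^k}{m_k}\,\ell\bigl((Tz)^{(k)}(x)(v_1,\dots,v_k)\bigr),\qquad k\in\N,\ x\in K,\ v_i\in B,
\]
are then continuous on $G$, and they are pointwise bounded by Proposition \ref{prop:bdd}. By the Banach--Steinhaus theorem they are
uniformly bounded on the unit ball. So $T$ is bounded, again by Proposition \ref{prop:bdd}.
\qed\end{demo}

\end{document}
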